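\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\ONE}{\mathbf 1}
\newcommand{\NN}{\mathcal N}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Tc}{\mathcal T}

\subjclass{60J60, 60H10, 60F99, 34E10}
\keywords{Heteroclinic networks, small noise, exit problems, rare events,
local limit theorem}

\begin{document}
\title[Cell escape in noisy heteroclinic networks]
{A short proof of the cell escape asymptotics in noisy heteroclinic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Bakhtin, Chen, and
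Pajor-Gyulai on the probability that a planar diffusion with small noise escapes
from a cell of a heteroclinic network, and on the duration of the escape. We show
that the passage near a saddle is governed by one random variable whose density
is Gaussian up to a small relative error. This follows from It\^o's formula for
the heat kernel and replaces the Malliavin calculus of the original proof. The
theorem is then obtained by one backward induction along the network. We also
show that the assumption of smooth linearizability can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setting, the background, and the aim of the paper}
This paper concerns the planar It\^o equation
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+\e\sigma(X_t)\,dW_t
\end{equation}
as $\e\to0$, when the flow of $b$ has saddle points joined by heteroclinic
orbits. These orbits cut the plane into cells. A solution started near the
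boundary of a cell follows that boundary, and at each saddle it either continues
along it or takes the other unstable branch and leaves.

The exit from a neighborhood of one saddle was studied by Kifer~\cite{Kif81} and
Day~\cite{Day95}, and noisy heteroclinic cycles by Stone and Holmes~\cite{SH90}.
Bakhtin~\cite{Bak11} found the limiting probability of every finite itinerary in
a network, see also~\cite{AB11}. Many of these limits are zero: after a saddle
with weak contraction, the diffusion is too far from the network for the noise
to carry it across.

Bakhtin, Chen, and Pajor-Gyulai~\cite{BCP22} determined the exact order of these
vanishing probabilities. Their proof, the only one we know of, takes up most of
a memoir. Our aim is to prove their main theorem in a few pages, without using
any of their intermediate results.

\subsection{The main result and the mechanism behind the proof}
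Consider a path that follows the boundary of a cell past several saddles and
then leaves the cell. According to~\cite[Theorem~5.1]{BCP22}, restated below as
Theorem~\ref{th:main}, its probability does one of the following:
\begin{enumerate}
\item it has a positive limit;
\item it is equivalent to $h\e^\theta$, where $h>0$ and $\theta>0$ is explicit;
\item it is smaller than every power of $\e$.
\end{enumerate}
In the second case the theorem also gives the duration of the escape.

The second case is the difficult one. The escape requires unusually long stays
near some saddles, and a long stay means that a certain nearly Gaussian variable
falls in an interval whose length is a power of $\e$. Weak convergence says
nothing about such intervals. In~\cite{BCP22} they are handled by a density
comparison theorem from Malliavin calculus~\cite{BaC14}, which is applied on
short logarithmic time intervals and then iterated. This continues the work on
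repelling equilibria in~\cite{BPG19,BC21a,BC21b}. For a repelling point on the
line, Bakhtin and Pajor-Gyulai~\cite{BPG20} gave an elementary argument, based on
a pathwise comparison with a linear equation and on a similar iteration.

Our proof makes three changes.

First, we stop the relevant semimartingale when the diffusion begins to leave
the saddle, and complete it with an independent Gaussian term. The density of
the result is the expectation of a heat kernel. By It\^o's formula, the time
derivative of this expectation is at most a small multiple of the expectation
itself, up to a negligible term. So the density is Gaussian with a small
\emph{relative} error, and all polynomial scales are covered at once.

Second, we extend the linearizing coordinates along the flow until they cover
the whole passage from one cross-section to the next. The motion along
heteroclinic orbits then needs no separate analysis, and a single statement,
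Proposition~\ref{prop:one}, describes both typical and rare passages.

Third, we combine the passages by one backward induction, which uses only
dominated convergence and yields the probability and the duration together.

Several ingredients are borrowed. The exponents and the slowdown picture are due
to~\cite{BCP22}. The description of the exit through Duhamel's formula is as
in~\cite{Bak11}. Stopping at an intermediate distance from the saddle, to
separate the noise acting in the two directions, is done
in~\cite[Section~10]{BCP22}. Replacing the last stretch of noise by a
conditionally Gaussian term is an idea of Fournier and Printems~\cite{FP10}, see
also~\cite{Rom18}. Testing a process against the backward heat kernel is the
classical device behind Lindeberg's method and the parametrix method.

\subsection{The structure of the paper}
Section~\ref{sec:setting} contains the assumptions and the statement of
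Proposition~\ref{prop:one}. In Section~\ref{sec:chain} we state the main theorem
and derive it from that proposition. The proposition is proved in
Section~\ref{sec:rect}, apart from the density estimate, which is proved in
Section~\ref{sec:density}. This completes the proof of the theorem.
Section~\ref{sec:resonant} is a supplement: it removes the smooth linearization
assumption, which the authors of~\cite{BCP22} expected to be unnecessary.

\section{The setting and the passage near one saddle}\label{sec:setting}

\subsection{Notation and terminology}
Put $l=\log\e^{-1}$. As in~\cite{BCP22}, a quantity is $o_e(1)$ if it is
$o(\exp(-l^\varkappa))$ for some $\varkappa>1$. It remains $o_e(1)$ after
multiplication by any power of~$\e$. A statement holds \emph{with high
probability} (w.h.p.) on an event if the part of the event where it fails has
probability $o_e(1)$. Random variables $\xi_\e$ are \emph{tame} if
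$|\xi_\e|\le l^K$ w.h.p.\ for some $K$, and \emph{of order} $1$ if
$l^{-K}\le\xi_\e\le l^K$ w.h.p.\ for some $K$.

We write $g_V$ for the centered Gaussian density with variance $V$, $\NN$ for a
standard Gaussian variable independent of everything else, and $y_+=y\vee0$. The
flow of $b$ is $(\varphi^t)$, and $W$ is a planar Wiener process with respect to
a filtration $(\Fc_t)$. Throughout, $\e$ is small. The positive constants $C$
and $\delta$ do not depend on $\e$. From line to line, $C$ may increase and
$\delta$ may decrease.

We use the exponential inequality for a continuous local martingale $L$ with
$L_0=0$, see~\cite[Chapter~IV, Section~3]{RY99}:
\begin{equation}\label{eq:exp}
\Pp\Big\{\sup_t|L_t|\ge x,\ \langle L\rangle_\infty\le y\Big\}\le2e^{-x^2/(2y)},
\qquad x,y>0.
\end{equation}

\subsection{Cell escape chains}
We make the following assumptions.
\begin{enumerate}[label={\bf(\Alph*)}]
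\item\label{A}
$b\in C^2_{\mathrm b}$. The matrix $\sigma$ is bounded and Lipschitz, and
$\sigma\sigma^*$ is uniformly positive definite.

\item\label{B}
$O_0,\dots,O_{n+1}$ are saddles. The eigenvalues at $O_k$ are $\lambda_k>0$ and
$-\mu_k<0$, and $\rho_k=\mu_k/\lambda_k$. For $0\le k\le n$, an orbit $\gamma_k$
runs from $O_k$ to $O_{k+1}$, and a segment $\Sigma_k=x_k+[-1,1]v_k$ is
transversal to it at $x_k\in\gamma_k$.

For $1\le k\le n$, a domain $D_k$ bounded by a simple closed curve contains $O_k$
and the forward orbit of $x_{k-1}$. Each unstable branch of $O_k$ first meets
$\partial D_k$ transversally, at the midpoint of a segment contained in
$\partial D_k$. For $\gamma_k$, this segment is $\Sigma_k$. For the other branch,
the meeting point is not in $\Sigma_k$.

\item\label{C}
The orbits $\gamma_0,\dots,\gamma_{n-1}$ lie on the boundary of one cell, the
vectors $v_0,\dots,v_{n-1}$ point into that cell, and $\gamma_n$ turns away from
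it. That is, for small $y>0$, the orbit of $x_{k-1}+yv_{k-1}$ leaves $D_k$
through $x_k+(0,1]v_k$ if $k<n$, and along the branch opposite to $\gamma_n$ if
$k=n$.

\item\label{D}
$X_0=x_0+\e^{\alpha_0}\xi_\e v_0$, where $\alpha_0\in(0,1]$, and the $\xi_\e$ are
$\Fc_0$-measurable, tame, and converge in distribution to some $\xi$. If
$\alpha_0<1$, then $\Pp\{\xi=0\}=0$ and $\Pp\{\xi>0\}>0$.

\item\label{E}
For $1\le k\le n$, there is a $C^2$ diffeomorphism $f_0$ from a neighborhood of
$O_k$ onto a neighborhood of $0$ such that
$(Df_0)b=\operatorname{diag}(\lambda_k,-\mu_k)f_0$.
\end{enumerate}
These are the hypotheses of~\cite[Theorem~5.1]{BCP22}, with less smoothness:
there $\sigma\in C^3_{\mathrm b}$ and the conjugacy is $C^5_{\mathrm b}$. The
description of $D_k$ collects what we need from conditions (B), (E), and (H) of
that paper.

Put $\tau^0=0$. For $k\ge1$, let $\tau^k$ be the first time after $\tau^{k-1}$
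when $X$ hits $\partial D_k$, provided that this happens in $\Sigma_k$. Otherwise
put $\tau^k=\infty$. On the event $A_k=\{\tau^k<\infty\}$, define $\eta_k$ by
\[
X_{\tau^k}=x_k+\eta_kv_k .
\]
The escape event is $A_n$.

\subsection{The exit from one domain}
For orientation, consider the model case
\[
du=\lambda u\,dt+\e\,dW^1,\qquad dw=-\mu w\,dt+\e\,dW^2,\qquad(u_0,w_0)=(\eta,1),
\]
stopped when $|u|=1$. The variable $S=\lim_{t\to\infty}e^{-\lambda t}u_t$ is
Gaussian with mean $\eta$, and the path stays close to the deterministic orbit
of $(S,1)$. So the sign of $S$ gives the direction of exit, and the exit time is
about $\lambda^{-1}\log|S|^{-1}$. The exit height is about
$|S|^{\mu/\lambda}+\e N$, with $N$ Gaussian and independent of $S$. The next
proposition says that this description holds in general.

\begin{proposition}\label{prop:one}
Fix $k\in\{1,\dots,n\}$ and omit the index of $\lambda_k,\rho_k,D_k$. There are
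constants $c,s,s'>0$ such that for every $a\in(0,1)$ and suitable $C,\delta>0$
the following holds, uniformly in $|\eta|\le\e^a$.

Let $X_0=x_{k-1}+\eta v_{k-1}$, and let $\tau$ be the hitting time of
$\partial D$. There is a number $\tilde\eta$ with
$|\tilde\eta-\eta|\le\e^\delta(|\eta|+\e)$, and there are independent random
variables $S$ and $N$ on an extension of the probability space, with $N$
distributed as $s'\NN$, such that:
\begin{enumerate}
\item\label{i:law}
Uniformly over Borel functions $\phi:\R\to[0,1]$,
\[
\E\phi(S)=\big(1+O(\e^\delta)\big)\,\E\phi(\tilde\eta+\e s\NN)+o_e(1).
\]
\item\label{i:time}
W.h.p., $\big|\tau-\lambda^{-1}\log|S|^{-1}\big|\le C$. W.h.p., the condition
$X_\tau\in\Sigma_k$ is equivalent to $S>0$ if $k<n$, and to $S<0$ if $k=n$.
\item\label{i:place}
If $k<n$, then w.h.p.\ on $\{S>0\}$ we have $X_\tau=x_k+\eta'v_k$ with
\[
|\eta'-cS^\rho-\e N|\le\e^\delta(S^\rho+\e).
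\]
\end{enumerate}
\end{proposition}

We write $c_k,s_k,s'_k$ for these constants when the saddle has to be indicated.

\section{Escape along a chain of arbitrary length}\label{sec:chain}

\subsection{The exponents and the main theorem}
We recall the definitions from~\cite{BCP22}. Let
$\alpha_k=(\alpha_{k-1}\rho_k)\wedge1$. Let $\kappa$ be the largest $k\le n-1$
with $\alpha_k=1$, if there is one, and suppose for now that there is. Put
$\rho_{ij}=\rho_{i+1}\cdots\rho_j$, with $\rho_{ii}=1$, and
\begin{align*}
H&=\{k:\ \kappa<k<n,\ \rho_{kj}<1\text{ whenever }k<j<n\},\\
J&=\{k+1:\ k\in H\cup\{\kappa\},\ k\ne n-1\}.
\end{align*}
For $i\le\kappa$, put $\bar\alpha_i=\alpha_i$. For $\kappa<i<n$, put
$\bar\alpha_i=1/\rho_{i,k(i)}$, where $k(i)=\min\{k\in H:k\ge i\}$. Finally, with
$i$ ranging over $\{1,\dots,n\}$,
\[
\theta=\sum_{i\in J}\Big(\frac{\bar\alpha_i}{\rho_i}-1\Big),\qquad
\bar\chi=\sum_{i\notin J}\frac{\bar\alpha_{i-1}}{\lambda_i}
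+\sum_{i\in J}\frac{\bar\alpha_i}{\mu_i}.
\]

\begin{theorem}[Bakhtin, Chen, Pajor-Gyulai]\label{th:main}
Assume \ref{A}--\ref{E}.
\begin{enumerate}
\item\label{m:1}
If $\kappa=n-1$, then $\Pp(A_n)$ converges to a positive limit.
\item\label{m:2}
If $\kappa<n-1$, then $\theta>0$ and $\Pp(A_n)=h\e^\theta(1+o(1))$ for some
$h>0$. Conditionally on $A_n$, $\tau^n/(\bar\chi\log\e^{-1})\to1$ in probability.
\item\label{m:3}
If $\alpha_k<1$ for all $k\le n-1$ and $\xi_\e$ is of order $1$, then
$\Pp(A_n)=o_e(1)$.
\end{enumerate}
\end{theorem}

\subsection{A priori bounds and the proof of part (3)}
From now on, fix $a$ with $0<a<\min_{k<n}\alpha_k$.

\begin{lemma}\label{lem:apriori}
There is $K$ such that for $0\le k<n$, w.h.p.\ on $A_k$,
$|\eta_k|\le\e^{\alpha_k}l^K$. Under the assumptions of
Theorem~\ref{th:main}\,\eqref{m:3}, also $\eta_k\ge\e^{\alpha_k}l^{-K}$
w.h.p.\ on $A_k$.
\end{lemma}

\begin{proof}
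We use induction, allowing $K$ to grow at each step. The case $k=0$ is assumed.
The bound for $k-1$ gives $|\eta_{k-1}|\le\e^a$, so Proposition~\ref{prop:one}
applies at time $\tau^{k-1}$ by the strong Markov property. W.h.p.,
$|S-\tilde\eta|\le\e l$ and $|N|\le l$. Hence, w.h.p.\ on $A_{k-1}$ and on $A_k$
respectively,
\begin{equation}\label{eq:rough}
|S-\eta_{k-1}|\le\e^\delta|\eta_{k-1}|+2\e l,\qquad
|\eta_k-c_kS^{\rho_k}|\le\e^\delta S^{\rho_k}+2\e l .
\end{equation}
This gives the upper bound. If $\alpha_{k-1}<1$ and
$\alpha_k=\alpha_{k-1}\rho_k<1$, the terms $2\e l$ are of smaller order than the
main terms, and the lower bound follows too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,\eqref{m:3}]
The first inequality in~\eqref{eq:rough} is also valid for $k=n$. Since
$\alpha_{n-1}<1$, the lemma shows that the variable $S$ of the last saddle is
positive w.h.p.\ on $A_{n-1}$. By Proposition~\ref{prop:one}\,\eqref{i:time},
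$\Pp(A_n)=o_e(1)$.
\end{proof}

\subsection{The scales of the escape}
In the rest of this section $\kappa$ is defined. Put
\[
M_k=\max_{k\le j<n}\alpha_j,\qquad
\beta_k=\frac{\alpha_{k-1}}{M_k}\quad(1\le k<n),\qquad\beta_n=1 .
\]
During an escape, the variable $S$ of the saddle $O_k$ will be of size
$\e^{\beta_k}$.

\begin{lemma}\label{lem:exponents}
We have $\bar\alpha_{k-1}=\beta_k\wedge1$ for $1\le k\le n$, and
$\bar\alpha_k=(\beta_k\rho_k)\wedge1$ for $1\le k<n$. Moreover, $\beta_k\le1$ if
$k\le\kappa$, and $\beta_k\rho_k\le1$ if $\kappa<k<n$. Finally,
$\bar\alpha_k\ge\alpha_k$, $J=\{k:\beta_k>1\}$, and
\begin{equation}\label{eq:theta}
\theta=\sum_{k=1}^n(\beta_k-1)_+,\qquad
\bar\chi=\sum_{k=1}^n\frac{\beta_k}{\lambda_k}.
\end{equation}
\end{lemma}

\begin{proof}
For $\kappa<k<n$ we have $\alpha_k=\alpha_{k-1}\rho_k<1$, so
$\rho_{ij}=\alpha_j/\alpha_i$ for $\kappa\le i\le j<n$. Thus $H\cup\{\kappa\}$ is
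the set of $k<n$ such that $\alpha_k>\alpha_j$ whenever $k<j<n$. It follows that
$J=\{k:\beta_k>1\}$, and that $k(i)$ is the last index at which the maximum $M_i$
is attained. Hence $\bar\alpha_i=\alpha_i/M_i\ge\alpha_i$. This formula holds for
$i\le\kappa$ as well, because then $M_i=1$.

Since $M_{k-1}=\alpha_{k-1}\vee M_k$, we get $\bar\alpha_{k-1}=\beta_k\wedge1$
for $k<n$. For $k=n$ both sides equal~$1$. If $k\le\kappa$, then
$\beta_k=\alpha_{k-1}\le1$ and $\bar\alpha_k=\alpha_k=(\beta_k\rho_k)\wedge1$. If
$\kappa<k<n$, then $\beta_k\rho_k=\alpha_k/M_k=\bar\alpha_k\le1$. In particular,
$\beta_k=\bar\alpha_k/\rho_k$ for $k\in J$ and $\beta_k=\bar\alpha_{k-1}$ for
$k\notin J$, which gives~\eqref{eq:theta}.
\end{proof}

\subsection{The backward induction}
Fix $\omega\in(0,\infty]$. Let $E_\omega$ be the part of $A_n$ on which
\[
|\eta_{k-1}|\le\e^a,\qquad
|\tau^k-\tau^{k-1}-\beta_kl/\lambda_k|\le\omega l,\qquad k=1,\dots,n.
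\]
By the strong Markov property, $\Pp(E_\omega)=\E Q_0(\eta_0)$, where
$Q_n\equiv1$ and, in the notation of Proposition~\ref{prop:one},
\begin{equation}\label{eq:Q}
Q_{k-1}(\eta)=\ONE_{|\eta|\le\e^a}\,
\E\big[Q_k(\eta');\ X_\tau\in\Sigma_k,\ |\tau-\beta_kl/\lambda_k|\le\omega l\big].
\end{equation}
Put $\theta_k=\sum_{j>k}(\beta_j-1)_+$, so that $\theta_0=\theta$, and rescale:
\[
h^\e_k(y)=\e^{-\theta_k}Q_k(\e^{\bar\alpha_k}y),\qquad0\le k<n .
\]
The limits of these functions are given by a recursion that does not involve
$\omega$. Start with $\psi_n=\ONE_{(-\infty,0)}$ and set
\begin{align}
h_{k-1}(y)&=
\begin{cases}
\psi_k(y),&\beta_k<1,\\
\E\psi_k(y+s_k\NN),&\beta_k=1,\\
g_{s_k^2}(y)\int_\R\psi_k(z)\,dz,&\beta_k>1,
\end{cases}\label{eq:h}\\
\psi_k(z)&=\ONE_{z>0}\,\E h_k\big(c_kz^{\rho_k}\ONE_{\beta_k\rho_k\le1}
+s'_k\NN\,\ONE_{\beta_k\rho_k\ge1}\big),\qquad k<n.\label{eq:psi}
\end{align}
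For domination we use the nonincreasing weights $\pi_m(y)=(1+y_+)^{-m}$, $m>0$.
They satisfy
\begin{equation}\label{eq:peetre}
\pi_m(y+x)\le\pi_m(y)(1+|x|)^m .
\end{equation}

\begin{lemma}\label{lem:induction}
For $0\le k<n$, the following holds.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{a}
$h^\e_k\le C$. If $k\ge\kappa$, then $h_k^\e\le C_m\pi_m$ for every $m$.
\item\label{b}
If $y_\e\to y$, and either $y\ne0$ or $\bar\alpha_k=1$, then
$h^\e_k(y_\e)\to h_k(y)$.
\item\label{c}
$h_k>0$ on $(0,\infty)$. If $\bar\alpha_k=1$, then $h_k>0$ on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=n,n-1,\dots,1$, we prove the claims for $k-1$, assuming them for $k$ if
$k<n$. We omit the index of $\beta_k,\rho_k,\lambda_k,c_k,s_k$.

\smallskip
\emph{Step 1: reduction to a Gaussian integral.}
Write $S=\e^\beta z$. Let $k<n$. For $z>0$ and $x\in\R$, let $I_\e(z,x)$ be the
open interval with center and radius
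\[
c\,\e^{\beta\rho-\bar\alpha_k}z^\rho+\e^{1-\bar\alpha_k}x
\qquad\text{and}\qquad2\e^\delta(z^\rho+1).
\]
By Proposition~\ref{prop:one}\,\eqref{i:place},
$\e^{-\bar\alpha_k}\eta'\in I_\e(z,N)$ w.h.p.\ on $\{S>0\}$. By part
\eqref{i:time}, the time restriction in~\eqref{eq:Q} holds w.h.p.\ on the event
that $z$ belongs to $G_\e=\{z:\ |\log|z||\le\sqrt l\}$. Define
\[
\psi^+_\e(z)=\ONE_{z>0}\,\E\sup_{I_\e(z,N)}h_k^\e,\qquad
\psi^-_\e(z)=\ONE_{z>0}\ONE_{G_\e}(z)\,\E\inf_{I_\e(z,N)}h_k^\e .
\]
The supremum and the infimum are semicontinuous in $(z,N)$, hence measurable. For
$k=n$, put $\psi_\e^+=\psi_n$ and $\psi_\e^-=\psi_n\ONE_{G_\e}$. In both cases
$\psi^\pm_\e\le C$. Since $S$ and $N$ are independent, \eqref{eq:Q} gives, for
$|\eta|\le\e^a$,
\[
\E\psi_\e^-(\e^{-\beta}S)-o_e(1)\le\e^{-\theta_k}Q_{k-1}(\eta)
\le\E\psi_\e^+(\e^{-\beta}S)+o_e(1).
\]
Now put $\eta=\e^{\bar\alpha_{k-1}}y$ and $\tilde\eta=\e^{\bar\alpha_{k-1}}\tilde y$,
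so that $|\tilde y-y|\le\e^\delta(|y|+1)$. We apply
Proposition~\ref{prop:one}\,\eqref{i:law}, multiply by $\e^{-(\beta-1)_+}$, and
recall that $\bar\alpha_{k-1}=\beta\wedge1$. Uniformly in
$|y|\le\e^{a-\bar\alpha_{k-1}}$, we obtain
\begin{equation}\label{eq:sandwich}
(1-o(1))L^-_\e(y)-o_e(1)\le h^\e_{k-1}(y)\le(1+o(1))L^+_\e(y)+o_e(1),
\end{equation}
where
\[
L_\e^\pm(y)=
\begin{cases}
\E\psi_\e^\pm(\tilde y+\e^{1-\beta}s\NN),&\beta\le1,\\[1mm]
\int_\R\psi_\e^\pm(z)\,g_{s^2}(\tilde y-\e^{\beta-1}z)\,dz,&\beta>1 .
\end{cases}
\]
For other values of $y$, $h^\e_{k-1}(y)=0$.

\smallskip
\emph{Step 2: proof of \ref{a}.}
If $k\le\kappa$, then $\beta\le1$ and $L_\e^+\le C$, which is all we need. Let
$k>\kappa$. We claim that
\begin{equation}\label{eq:dom}
\psi_\e^+\le C_m\pi_m\quad\text{for every }m .
\end{equation}
This is clear for $k=n$. For $k<n$ we have $\bar\alpha_k=\beta\rho$, so all
points of $I_\e(z,x)$ exceed $cz^\rho/2-|x|-1$. By \ref{a} for $k$
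and~\eqref{eq:peetre},
\[
\psi_\e^+(z)\le C_m\,\pi_m(cz^\rho/2)\,\E(2+|N|)^m,\qquad z>0.
\]
Since $m$ is arbitrary, \eqref{eq:dom} follows.

If $\beta\le1$, then \eqref{eq:peetre} and \eqref{eq:dom} give
$L^+_\e(y)\le C_m\pi_m(\tilde y)$. If $\beta>1$, then $k<n$, so $\psi_\e^+$
vanishes for $z\le0$. We have $g_{s^2}\le C_m\pi_m$, and \eqref{eq:peetre} and
\eqref{eq:dom} give
\[
L_\e^+(y)\le C_m\pi_m(\tilde y)\int_0^\infty\pi_{m+2}(z)(1+z)^m\,dz
\le C_m\pi_m(\tilde y).
\]
Finally, $\pi_m(\tilde y)\le2^m\pi_m(y)$. The term $o_e(1)$
in~\eqref{eq:sandwich} is at most $\pi_m(y)$ for small $\e$, because
$|y|\le\e^{-1}$ there.

\smallskip
\emph{Step 3: proof of \ref{b}.}
We first show that
\begin{equation}\label{eq:psiconv}
\psi_\e^\pm(z_\e)\to\psi_k(z)\quad\text{whenever }z_\e\to z\ne0 .
\end{equation}
Only the case $k<n$, $z>0$ needs an argument. Since
$\bar\alpha_k=(\beta\rho)\wedge1$, the intervals $I_\e(z_\e,x)$ shrink to the
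point $cz^\rho\ONE_{\beta\rho\le1}+x\ONE_{\beta\rho\ge1}$. This point is positive
if $\bar\alpha_k<1$. By \ref{b} for $k$, the supremum and the infimum of $h^\e_k$
over these intervals both converge to the value of $h_k$ at that point. Bounded
convergence gives~\eqref{eq:psiconv}.

Let $y_\e\to y$. Then $\tilde y_\e\to y$, and \eqref{eq:sandwich} applies because
$a<\bar\alpha_{k-1}$. If $\beta\le1$, then $\tilde y_\e+\e^{1-\beta}s\NN$
converges to $y+s\NN\ONE_{\beta=1}$, which is almost surely nonzero under the
assumption in~\ref{b}. So $L^\pm_\e(y_\e)\to h_{k-1}(y)$ by \eqref{eq:psiconv}
and bounded convergence. If $\beta>1$, then $\kappa<k<n$, and the same conclusion
follows by dominated convergence, since $\psi_\e^\pm(z)\le C\pi_2(z)\ONE_{z>0}$.

\smallskip
\emph{Step 4: proof of \ref{c}.}
For $k=n$, $h_{n-1}(y)=\Pp\{y+s\NN<0\}>0$. For $k<n$ and $z>0$, the argument of
$h_k$ in~\eqref{eq:psi} is positive with positive probability, so $\psi_k(z)>0$.
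By~\eqref{eq:h}, $h_{k-1}$ is positive on $(0,\infty)$, and on all of $\R$ if
$\beta\ge1$.
\end{proof}

\subsection{Proof of parts (1) and (2) of Theorem~\ref{th:main}}
Since $\bar\alpha_0=\alpha_0$, we have
$\e^{-\theta}\Pp(E_\omega)=\E h_0^\e(\xi_\e)$. By Skorokhod's representation, we
may compute this expectation assuming that $\xi_\e\to\xi$ almost surely.
Lemma~\ref{lem:induction}, assumption \ref{D}, and bounded convergence give
\begin{equation}\label{eq:limit}
\e^{-\theta}\Pp(E_\omega)\to h:=\E h_0(\xi)\in(0,\infty)
\qquad\text{for every }\omega\in(0,\infty].
\end{equation}
By Lemma~\ref{lem:apriori}, $\Pp(A_n)=\Pp(E_\infty)+o_e(1)$. Hence
$\Pp(A_n)=h\e^\theta(1+o(1))$. If $\kappa=n-1$, then $J$ is empty and $\theta=0$.
Otherwise $\kappa+1\in J$, and $\theta>0$ by Lemma~\ref{lem:exponents}.

The limit in~\eqref{eq:limit} does not depend on $\omega$, so
$\Pp(E_\omega\mid A_n)\to1$ for every $\omega>0$. On $E_\omega$ we have
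$|\tau^n-\bar\chi l|\le n\omega l$ by~\eqref{eq:theta}. This proves the claim
about the duration. \qed

\section{Proof of Proposition~\ref{prop:one} in rectified coordinates}
\label{sec:rect}

We omit the index of $O_k,D_k,\lambda_k,\mu_k,\rho_k$, and put
$\Lambda=\operatorname{diag}(\lambda,-\mu)$. All estimates are uniform in
$|\eta|\le\e^a$.

\subsection{One chart for the whole passage}\label{sec:chart}
Let $q_\pm$ be the points where the unstable branches of $O$ first meet
$\partial D$, with $q_+$ on the branch followed by the orbits of
$x_{k-1}+yv_{k-1}$ for small $y>0$. By \ref{C}, $x_k=q_+$ if $k<n$, and $x_k=q_-$
if $k=n$.

Let $\Pi$ be an open square centered at $0$ in the range of the conjugacy $f_0$.
If $e^{-t\Lambda}y\in\Pi$ for some $t\in\R$, put
\[
\Psi(y)=\varphi^t\big(f_0^{-1}(e^{-t\Lambda}y)\big).
\]
The admissible $t$ form an interval, on which the right-hand side is constant.
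So $\Psi$ is a well-defined $C^2$ local diffeomorphism on an open set containing
both axes. It conjugates the linear flow to $(\varphi^t)$, and it is one-to-one
on each axis.

Let $\Tc$ be the union of two segments of the axes: the one mapped onto the
unstable arc from $q_-$ to $q_+$, and the one mapped onto the closure of the
forward orbit of $x_{k-1}$. These two images meet only at $O$, because that orbit
never reaches $\partial D$. Thus $\Psi$ is one-to-one on the compact set $\Tc$,
and therefore on a neighborhood of it. Let $f=(f^1,f^2)$ be the inverse map.
Multiplying $f^1$ and $f^2$ by nonzero constants, we arrange that
\[
f(x_{k-1})=(0,1),\qquad Df^1(x_{k-1})v_{k-1}=1 .
\]
Then $f(q_\pm)=(\pm R_\pm,0)$ with $R_\pm>0$.

Fix a bounded open neighborhood $U$ of $f^{-1}(\Tc)$ whose closure lies in the
domain of $f$. Let $\bar\tau\le\tau$ be the exit time of $X$ from $D\cap U$. Up
to time $\bar\tau$, It\^o's formula shows that $Y=(u,w)=f(X)$ satisfies
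\begin{equation}\label{eq:Y}
dY_t=\Lambda Y_t\,dt+\e\,dB_t,\qquad dB_t=F(Y_t)\,dW_t+\e G(Y_t)\,dt .
\end{equation}
Here $G$ is bounded, and $F=((Df)\sigma)\circ f^{-1}$ is bounded and Lipschitz on
$f(\overline U)$. The norms of its rows $F^1,F^2$ are bounded away from zero. We
set $B_0=0$ and keep $B$ constant after $\bar\tau$. The initial condition is
\begin{equation}\label{eq:entry}
u_0=\eta+O(\eta^2),\qquad w_0=1+O(\eta),
\end{equation}
and we take $\tilde\eta=u_0$. By transversality, the parts of $\partial D$ near
$q_\pm$ become two curves on which
\begin{equation}\label{eq:exitcurves}
u=\pm R_\pm+O(w).
\end{equation}
If $k<n$, then the second coordinate $w$ of the point $x_k+\eta'v_k$ satisfies
\begin{equation}\label{eq:exitcoord}
\eta'=c'w+O(w^2)
\end{equation}
for small $\eta'$, where $c'>0$ by \ref{C}.

\subsection{The variable $S$ and its law}\label{sec:S}
Put $r=\e^{a/2}$, so that $|\eta|\le r^2$ and $\e\le r^2$. Let $T=l^{3/2}$,
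$\bar Y_t=(0,e^{-\mu t})$, and
\[
\zeta=T\wedge\inf\{t:\ |Y_t-\bar Y_t|_\infty\ge r\}.
\]
Then $0<\zeta<\bar\tau$, by~\eqref{eq:entry} and because the segment
$\{0\}\times[0,1]$ is a compact subset of $f(D\cap U)$. Define
\[
Z_t=\e^{-1}e^{-\lambda t}u_t,\qquad
V(t)=\int_t^\infty e^{-2\lambda t'}|F^1(\bar Y_{t'})|^2\,dt',\qquad s^2=V(0).
\]
Note that
\begin{equation}\label{eq:ZV}
dZ_t=e^{-\lambda t}\,dB^1_t,\qquad
C^{-1}e^{-2\lambda t}\le V(t)\le Ce^{-2\lambda t}.
\end{equation}
With $\NN$ independent of $\Fc_\infty$, we set
\[
S=\e\big(Z_\zeta+\sqrt{V(\zeta)}\,\NN\big).
\]

\begin{lemma}\label{lem:density}
The variable $S/\e$ has a density $p$ such that, uniformly in $z\in\R$,
\[
p(z)=\big(1+O(\e^\delta)\big)\,g_{s^2}(z-u_0/\e)+o_e(1).
\]
\end{lemma}

The lemma is proved in Section~\ref{sec:density}. Since $|u_\zeta|\le r$, we
have $|S|\le r+C\e|\NN|$. So both $S$ and $u_0+\e s\NN$ lie in $[-1,1]$
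w.h.p. Integrating the estimate of the lemma over $|z|\le\e^{-1}$ proves
part~\eqref{i:law} of the proposition. The lemma also gives
\begin{equation}\label{eq:notsmall}
\Pp\{|S|\le e^{-\lambda T}\}\le C\e^{-1}e^{-\lambda T}=o_e(1).
\end{equation}

\subsection{The direction and the time of exit}\label{sec:time}
Let $\Omega_\e$ be the event on which $|\NN|\le l$, $|S|>e^{-\lambda T}$, and
$|B_t-B_j|\le l$ for all integers $0\le j\le2T$ and all $t\in[j,j+1]$. It happens
w.h.p., by \eqref{eq:exp} and \eqref{eq:notsmall}. In this subsection we argue
pathwise on $\Omega_\e$.

For $0\le t_1\le t_2\le\bar\tau\wedge2T$, Duhamel's formula gives
\begin{align}
e^{-\lambda(t_2-t_1)}u_{t_2}-u_{t_1}
&=\e\int_{t_1}^{t_2}e^{-\lambda(t-t_1)}\,dB^1_t=O(\e l),\label{eq:u}\\
w_{t_2}-e^{-\mu(t_2-t_1)}w_{t_1}
&=\e\int_{t_1}^{t_2}e^{-\mu(t_2-t)}\,dB^2_t=O(\e l).\label{eq:w}
\end{align}
The bounds follow by integrating by parts and using
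$|B_t-B_{t'}|\le Cl(1+|t-t'|)$.

By \eqref{eq:ZV}, $S=e^{-\lambda\zeta}(u_\zeta+O(\e l))$. Hence
$e^{-\lambda T}<|S|\le e^{-\lambda\zeta}$, and so $\zeta<T$. By \eqref{eq:entry}
and \eqref{eq:w}, $|w_\zeta-e^{-\mu\zeta}|\le Cr^2l<r$. Therefore
$|u_\zeta|=r$. Now \eqref{eq:u} on $[0,\zeta]$ gives
$e^{-\lambda\zeta}r\le Cr^2l$, so $e^{-\mu\zeta}\le C(rl)^\rho$. Using
\eqref{eq:u} on $[\zeta,t]$ and \eqref{eq:w} on $[0,t]$, we obtain, for
$\zeta\le t\le\bar\tau\wedge2T$,
\begin{equation}\label{eq:shadow}
u_t=e^{\lambda(t-\zeta)}u_\zeta\big(1+O(rl)\big)=e^{\lambda t}S\big(1+O(rl)\big),
\qquad|w_t|\le\e^\delta .
\end{equation}
As $u$ is bounded on $U$, it follows that $\bar\tau\wedge2T\le\zeta+Cl<2T$. So
\eqref{eq:shadow} holds on all of $[\zeta,\bar\tau]$.

Consider the part of the strip $|w|\le\e^\delta$ between the two
curves~\eqref{eq:exitcurves}. It shrinks to the horizontal segment of $\Tc$ as
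$\e\to0$. So it lies in $f(U)$, and it meets the image of $\partial D$ only along
these curves. Hence $\bar\tau=\tau$, and $X_\tau$ is within $C\e^\delta$ of
$q_\pm$, where $\pm$ is the sign of $S$. By \eqref{eq:exitcurves} and
\eqref{eq:shadow},
\begin{equation}\label{eq:tau}
e^{\lambda\tau}|S|=R_\pm\big(1+O(\e^\delta)\big),\qquad
e^{\lambda(\tau-\zeta)}r=R_\pm\big(1+O(\e^\delta)\big).
\end{equation}
One of the points $q_\pm$ is $x_k$ and the other is outside $\Sigma_k$, so
part~\eqref{i:time} follows.

\subsection{The exit location}\label{sec:place}
Put $R=R_+$ and $t_*=\lambda^{-1}\log(R/r)$, and define
\[
N_0=\int_0^{t_*}e^{\mu(t-t_*)}F^2(re^{\lambda t},0)\,dW_{\zeta+t}.
\]
The integrand is deterministic. So $N_0$ is a centered Gaussian variable
independent of $\Fc_\zeta$ and $\NN$, and hence of $S$. Its variance is
$s_0^2+O(r^{2\rho})$, where
\[
s_0^2=\int_{-\infty}^0e^{2\mu t}|F^2(Re^{\lambda t},0)|^2\,dt>0 .
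\]

Let $k<n$, and consider the event $\Omega_\e\cap\{S>0\}$. On it,
$\tau-\zeta=t_*+O(\e^\delta)$ by~\eqref{eq:tau}. We write Duhamel's formula on
$[\zeta,\tau]$ as
\begin{equation}\label{eq:split}
w_\tau=e^{-\mu(\tau-\zeta)}w_\zeta
+\e\,e^{-\mu(\tau-\zeta-t_*)}\int_0^{\tau-\zeta}e^{\mu(t-t_*)}\,dB^2_{\zeta+t}.
\end{equation}
By \eqref{eq:w}, \eqref{eq:entry}, and \eqref{eq:tau}, the first term equals
\[
e^{-\mu\tau}w_0+O(r^\rho\e l)=(S/R)^\rho+O\big(\e^\delta(S^\rho+\e)\big).
\]
The drift of $B$ contributes $O(\e)$ to the integral in~\eqref{eq:split}. The
rest of that integral differs from $N_0$ by
\[
\int_0^\infty e^{\mu(t-t_*)}\Big(F^2(Y_{\zeta+t})\ONE_{t<\bar\tau-\zeta}
-F^2(re^{\lambda t},0)\ONE_{t<t_*}\Big)\,dW_{\zeta+t},
\]
which is the terminal value of a continuous local martingale. On our event, the
expression in parentheses is $O(\e^\delta)$ for $t<(\tau-\zeta)\wedge t_*$,
by~\eqref{eq:shadow}. It is bounded on the following interval of length
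$O(\e^\delta)$, and it vanishes afterwards. So the total quadratic variation is
at most $C\e^\delta$. By~\eqref{eq:exp}, the difference is at most
$\e^{\delta/3}$ w.h.p.\ on our event.

Since $|N_0|\le l$ w.h.p., we conclude that w.h.p.\ on $\{S>0\}$,
\[
w_\tau=(S/R)^\rho+\e N_0+O\big(\e^\delta(S^\rho+\e)\big).
\]
Put $c=c'R^{-\rho}$ and $s'=c's_0$. Let $N$ be the positive multiple of $N_0$
with variance $s'^2$, so that $N=c'N_0(1+O(r^{2\rho}))$. Part~\eqref{i:place}
now follows from~\eqref{eq:exitcoord} and the bound $|w_\tau|\le\e^\delta$. For
$k=n$ the variable $N$ plays no role, and we use the same definitions with
$c'=1$. \qed

\section{The density estimate}\label{sec:density}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Fix $z\in\R$ and put
\[
\Gamma_t=g_{V(t)}(Z_t-z),\qquad\vartheta_t=\frac{Z_t-z}{\sqrt{V(t)}},\qquad
p_t=\E\Gamma_{t\wedge\zeta}.
\]
Then $p_0=g_{s^2}(z-u_0/\e)$. Given $\Fc_\zeta$, the variable $S/\e$ is Gaussian
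with mean $Z_\zeta$ and variance $V(\zeta)$. Hence $p_T=p(z)$.

We apply It\^o's formula to $\Gamma$ on $[0,\zeta]$. The stochastic integral is a
martingale, because $V\ge V(T)>0$ there. Since $\partial_Vg_V=\frac12g_V''$ and
$V'(t)=-e^{-2\lambda t}|F^1(\bar Y_t)|^2$, the drift equals
\[
\Delta_t=\bigg[\frac{e^{-2\lambda t}}{2V(t)}
\Big(|F^1(Y_t)|^2-|F^1(\bar Y_t)|^2\Big)(\vartheta_t^2-1)
-\frac{\e e^{-\lambda t}}{\sqrt{V(t)}}\,G^1(Y_t)\,\vartheta_t\bigg]\Gamma_t .
\]
By \eqref{eq:ZV} and the definition of $\zeta$,
\begin{equation}\label{eq:drift}
|\Delta_t|\le Cr(1+\vartheta_t^2)\Gamma_t,\qquad t\le\zeta .
\end{equation}
If $|\vartheta_t|\le l$, this is at most $Crl^2\Gamma_t$. If $|\vartheta_t|>l$,
it is at most $Ce^{\lambda T}e^{-l^2/4}\le e^{-l^2/5}$, since $T=l^{3/2}$.
Therefore
\[
|p_t-p_0|\le Crl^2\int_0^tp_{t'}\,dt'+Te^{-l^2/5},\qquad t\le T .
\]
The finite number $p^*=\sup_{t\le T}|p_t-p_0|$ thus satisfies
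\[
p^*\le Crl^2T(p_0+p^*)+Te^{-l^2/5}.
\]
As $rl^2T=O(\e^\delta)$, we get $p^*\le C\e^\delta p_0+2Te^{-l^2/5}$, with
constants that do not depend on $z$.
\end{proof}

\section{Resonant saddles}\label{sec:resonant}

Assumption \ref{E} may fail at a resonant saddle, for example when
$\lambda_k=\mu_k$, as in area-preserving flows. The proof above tolerates errors
of relative size $\e^\delta$, and this allows us to do without \ref{E}. We use
the planar case of a theorem of Newhouse~\cite[Theorem~1.5]{New17}: \emph{near a
hyperbolic saddle fixed point, a $C^2$ diffeomorphism of the plane is conjugate
to its derivative by a $C^{1,\nu}$ diffeomorphism, for some $\nu\in(0,1)$.}

\begin{theorem}
Proposition~\ref{prop:one} and Theorem~\ref{th:main} hold without assumption
\ref{E}.
\end{theorem}

\begin{proof}
Section~\ref{sec:chain} uses \ref{E} only through Proposition~\ref{prop:one}, so
it suffices to prove the proposition. Choose affine coordinates with $O=0$ and
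$Db(0)=\Lambda$. Let $\Phi\in C^{1,\nu}$ conjugate $\varphi^1$ to $e^\Lambda$
near $0$. The matrix $D\Phi(0)$ commutes with $e^\Lambda$, so it is diagonal.
Following Sternberg's classical averaging argument, put
\[
f_0=\int_0^1e^{-t\Lambda}\,\Phi\circ\varphi^t\,dt .
\]
Then $Df_0(0)=D\Phi(0)$. The integrand is $1$-periodic in $t$, so
$(Df_0)b=\Lambda f_0$ near $0$. The construction of Section~\ref{sec:chart} now
gives a $C^{1,\nu}$ chart $f$, and the matrix $F$ is $\nu$-H\"older.

Let $f_\e=f*K_\e$, where $K_\e(x)=\e^{-2}K(x/\e)$ and $K$ is a smooth, even,
compactly supported probability density. On $\overline U$,
\[
f_\e=f+O(\e^{1+\nu}),\qquad Df_\e=Df+O(\e^\nu),\qquad D^2f_\e=O(\e^{\nu-1}).
\]
Moreover,
\[
Df_\e(x)b(x)-\Lambda f_\e(x)
=\int K_\e(y)\,Df(x-y)\big(b(x)-b(x-y)\big)\,dy=O(\e^{1+\nu}),
\]
because $Df(x-y)(b(x)-b(x-y))=Df(x)Db(x)y+O(|y|^{1+\nu})$ and $K$ is even.

Redefine $Y=f_\e(X)=f(X)+O(\e^{1+\nu})$. By It\^o's formula, the first equation
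in~\eqref{eq:Y} holds with
\[
dB_t=\big(F(f(X_t))+O(\e^\nu)\big)\,dW_t+O(\e^\nu)\,dt .
\]
Relations \eqref{eq:entry}, \eqref{eq:exitcurves}, and \eqref{eq:exitcoord}
become
\begin{gather*}
u_0=\eta+O(|\eta|^{1+\nu}+\e^{1+\nu}),\qquad w_0=1+O(|\eta|+\e),\\
u=\pm R_\pm+O(|w|+\e),\qquad\eta'=c'w+O(|w|^{1+\nu}+\e^{1+\nu}).
\end{gather*}
In particular, $\tilde\eta=u_0$ is as close to $\eta$ as the proposition
requires.

For $t\le\zeta$, the diffusion coefficient of $B$ is $F(\bar Y_t)+O(r^\nu)$ and
its drift is $O(r^\nu)$. So \eqref{eq:drift} holds with $r^\nu$ in place of $r$,
and Lemma~\ref{lem:density} follows as before. Section~\ref{sec:time} uses only
the boundedness of the coefficients of $B$ and the relations just listed, with
the strip argument applied to $f(X)$. In Section~\ref{sec:place}, the drift
contributes $O(\e^\nu)$ instead of $O(\e)$. The two integrands there still differ
by $O(\e^\delta)$ for $t<(\tau-\zeta)\wedge t_*$, by H\"older continuity. Thus
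all three parts of the proposition hold with a smaller $\delta$.
\end{proof}

\end{document}
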